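\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\title{Free Burnside groups of even exponent have fixed price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We settle Gaboriau's fixed price problem for all free Burnside groups of even exponent. The main tool is an estimate, valid for every law, on the cost of adjoining an element to a large subgroup. It also gives fixed price one for all groups of infinite exponent which satisfy a law, and for all infinite $n$-Engel groups.

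We do not settle the case of large odd exponent $n$. There we bound the cost of every free action by $2-2/n$, whatever the number of generators.
\end{abstract}

\maketitle

\section{Relative cost in groups with a law}\label{sec:law}

Let $\Gamma$ be a countable group. In this note, an \emph{action} of $\Gamma$ is an essentially free, measure preserving right action on a standard probability space $(X,\mu)$. A \emph{graphing} is a countable family $\Phi$ of partial maps $x\mapsto xg_i$, with $g_i\in\Gamma$, defined on Borel sets $A_i\subset X$. Its cost is $\sum_i\mu(A_i)$. We write $\cost(\Gamma,X)$ for the infimum of the costs of the graphings that generate the orbit equivalence relation. The group has \emph{fixed price} if this number is the same for all actions, and \emph{fixed price one} if it is always equal to one.

We need three facts from \cite{gaboriau}; see also \cite{km}. Every action of a finite group $Q$ has cost $1-1/|Q|$. Every action of an infinite group has cost at least one, with equality if the group is cyclic or locally finite. Finally, if $Q$ is a finite normal subgroup of $\Gamma$, then $\Gamma/Q$ acts on $X/Q$, and the induction formula \cite[Proposition II.6]{gaboriau} gives
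\begin{equation}\label{induction}
\cost(\Gamma,X)-1=\frac{\cost(\Gamma/Q,X/Q)-1}{|Q|}.
\end{equation}

Fix an action and a subgroup $H\leq\Gamma$. For $g\in\Gamma$, consider the graphings $\Phi$ such that the equivalence relation generated by $\Phi$ and the $H$-orbits contains $(x,xg)$ for almost every $x$. The infimum of their costs is the \emph{relative cost} of $g$ over $H$, denoted by $\|g\|_H$. It takes values in $[0,1]$, vanishes on $H$, and satisfies
\begin{equation}\label{length}
\|g^{-1}\|_H=\|g\|_H,\qquad \|gg'\|_H\leq\|g\|_H+\|g'\|_H.
\end{equation}
If $\Gamma$ is generated by $H$ and a set $S$, then taking a union of graphings shows that
\begin{equation}\label{join}
\cost(\Gamma,X)\leq\cost(H,X)+\sum_{s\in S}\|s\|_H.
\end{equation}

A \emph{law} of a group is a non-empty reduced word $w$ in a free group, all of whose values in the group are trivial. Free groups of finite rank embed in the free group of rank two, so we may and will take laws in two variables.

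\begin{thm}\label{main}
For every non-empty reduced word $w$ and every $\eps>0$, there is $M\in\N$ with the following property. Let $\Gamma$ be a countably infinite group with law $w$, and let $H\leq\Gamma$ be a subgroup, finite or infinite, with at least $M$ elements. Then $\|g\|_H\leq\eps$ for every action of $\Gamma$ and every $g\in\Gamma$.
\end{thm}

The proof uses two lemmas. The first concerns an arbitrary group $G$, not necessarily countable, a subgroup $K\leq G$ and an element $g\in G\setminus K$. Let $Y$ be the graph with vertex set $G/K$ which has, for each $\gamma\in G$, one edge $e_\gamma$ joining $\gamma K$ to $\gamma gK$. It has no loops, but it may have parallel edges. The group $G$ acts on $Y$ from the left. A word
\begin{equation}\label{word}
k_0\,g^{\sigma_1}k_1\,g^{\sigma_2}\cdots g^{\sigma_s}k_s,\qquad k_t\in K,\quad \sigma_t=\pm1,
\end{equation}
with value $z$ describes a walk of length $s$ from $K$ to $zK$. The $t$-th edge of this walk is $e_\gamma$, where $\gamma$ is the prefix ending just before $g^{\sigma_t}$ if $\sigma_t=1$, and the prefix ending just after it if $\sigma_t=-1$. Conversely, every walk from $K$ to $zK$ is described by such a word with value $z$. A \emph{path} is a walk without repeated vertices. A \emph{circuit} is a path together with one further edge joining its two ends; in particular, two parallel edges form a circuit.

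\begin{lem}\label{paths}
Suppose that $G$ satisfies a law and that $K$ is infinite. Then there are two distinct vertices of $Y$ which are joined by infinitely many pairwise edge-disjoint paths of bounded length.
\end{lem}

\begin{proof}
Suppose not. We first show, by induction on $r$, that any two vertices $u,v$ are joined by only finitely many paths of length at most $r$. This is clear if $r=0$ or $u=v$. Otherwise, take a maximal family of pairwise edge-disjoint paths of length at most $r$ from $u$ to $v$. By assumption the family is finite, so it uses a finite set $E$ of edges. By maximality, every path of length at most $r$ from $u$ to $v$ contains an edge of $E$. Removing that edge leaves two shorter paths, whose ends are among $u$, $v$ and the ends of the edges in $E$. The induction hypothesis leaves finitely many possibilities.

Now let $w$ be a law of $G$, and let $r$ be its length. By the previous paragraph, $e_1$ lies on finitely many circuits of length at most $r$. Let $F_0\subset G$ consist of $1$ and all $\gamma$ such that $e_\gamma$ lies on one of these circuits. This set is finite and symmetric, and hence so is
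$$F:=\{1,g^{-1}\}\,F_0\,\{1,g\}.$$

We claim that a word \eqref{word} with $1\leq s\leq r$ and $k_1,\dots,k_{s-1}\notin F$ has a non-trivial value. Let $e_\gamma$ and $e_{\gamma'}$ be the edges number $t$ and $t+1$ of its walk. Then $\gamma^{-1}\gamma'\in\{1,g\}\,k_t\,\{1,g^{-1}\}$, and so $\gamma^{-1}\gamma'\notin F_0$. Thus consecutive edges are distinct, and do not lie on a common circuit of length at most $r$. If the walk were closed, then a shortest closed subwalk of positive length would either run along one edge and back, or be a circuit of length between $2$ and $r$. Both are excluded, which proves the claim.

Since $K$ is infinite, we can choose $a,b,c,d\in K$, one after the other, so that none of the six elements
$$ba,\quad bc,\quad da,\quad dc,\quad bd^{-1},\quad a^{-1}c$$
lies in $F$. As $w$ is reduced, $w(agb,cgd)$ has the form \eqref{word} with $s=r$, where each of $k_1,\dots,k_{r-1}$ is one of these six elements or the inverse of one. So $w(agb,cgd)\neq1$, a contradiction.
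\end{proof}

\begin{lem}\label{sprinkle}
Consider an action of $\Gamma$ on $(X,\mu)$. Let $F_1,\dots,F_D\subset\Gamma$ be pairwise disjoint sets with at most $r$ elements each, and let $0<p<1$. Then there is a Borel set $A\subset X$ such that
$$\mu(A)+\mu\bigl(\{x\in X\mid xF_j\not\subset A\text{ for all }j\}\bigr)\leq 2p+(1-p^r)^D.$$
\end{lem}

\begin{proof}
Since the action is essentially free, there is a finite Borel partition of $X$ such that, for all $x$ outside a set of measure at most $p$, the points $x\gamma$ with $\gamma\in F_1\cup\dots\cup F_D$ lie in pairwise different parts. Select each part independently with probability $p$, and let $A$ be the union of the selected parts. The expectation of $\mu(A)$ is $p$. For $x$ as above, the $D$ events $xF_j\subset A$ are independent, and each has probability at least $p^r$. So the inequality holds in expectation, and therefore for some outcome.
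\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the statement fails for $w$ and $\eps$. Then for every $i\in\N$ there are a group $\Gamma_i$ with law $w$, an action on $(X_i,\mu_i)$, a subgroup $H_i$ with at least $i$ elements, and $g_i\in\Gamma_i$ with $\|g_i\|_{H_i}>\eps$. Let $\omega$ be a non-principal ultrafilter on $\N$, and let $G$ be the ultraproduct of the groups $\Gamma_i$. It satisfies the law $w$. For $\gamma=(\gamma_i)\in G$, put
$$\|\gamma\|:=\lim_{i\to\omega}\|\gamma_i\|_{H_i}.$$
By \eqref{length}, the set $K:=\{\gamma\in G\mid\|\gamma\|=0\}$ is a subgroup. It contains the ultraproduct of the $H_i$, so it is infinite. It does not contain $g:=(g_i)$.

Apply Lemma \ref{paths}, and translate one of the two vertices to $K$. We obtain $z\in G\setminus K$, a number $r$, and infinitely many pairwise edge-disjoint paths of length at most $r$ from $K$ to $zK$. Fix $p\in(0,1)$ and $D\in\N$, and take $D$ of these paths. Describe each by a word \eqref{word} with value $z$. Let $T\subset K$ be the finite set of all coefficients $k_t$ in these words, and let $F_j$ be the set of $\gamma\in G$ such that $e_\gamma$ lies on the $j$-th path.

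Choose representing sequences $(z_i)$ for $z$ and $(\tau_i)$ for each $\tau\in T$, and evaluate the $D$ words and their prefixes in $\Gamma_i$. For $\omega$-almost all $i$, each word has value $z_i$, and the prefixes which define $F_1,\dots,F_D$ give pairwise disjoint sets $F_{1,i},\dots,F_{D,i}\subset\Gamma_i$. Fix such an $i$. Let $A\subset X_i$ be given by Lemma \ref{sprinkle}, and let $B$ be the set of $x$ with $xF_{j,i}\not\subset A$ for all $j$.

Consider an equivalence relation which contains $(x,x\tau_i)$ for all $\tau\in T$ and almost all $x$, and $(x,xg_i)$ for all $x\in A$. For almost every $x\notin B$, it also contains $(x,xz_i)$. Indeed, choose $j$ with $xF_{j,i}\subset A$ and follow the $j$-th word, starting at $x$. Each letter $g_i^{\pm1}$ then joins two points $x\gamma$ and $x\gamma g_i$ with $\gamma\in F_{j,i}$, and $x\gamma$ lies in $A$. On the set $B$ we add the map $x\mapsto xz_i$ itself. Hence
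$$\|z_i\|_{H_i}\leq\sum_{\tau\in T}\|\tau_i\|_{H_i}+\mu_i(A)+\mu_i(B)\leq\sum_{\tau\in T}\|\tau_i\|_{H_i}+2p+(1-p^r)^D.$$
Since $T\subset K$, the limit along $\omega$ gives $\|z\|\leq2p+(1-p^r)^D$. Letting first $D\to\infty$ and then $p\to0$, we find that $z\in K$. This contradicts the choice of $z$.
\end{proof}

\begin{cor}\label{mono}
Let $\Gamma$ be a countably infinite group which satisfies a law.
\begin{enumerate}
\item We have $\cost(\Gamma,X)\leq\cost(H,X)$ for every action and every infinite subgroup $H$. In particular, if an infinite subgroup has fixed price one, then so does $\Gamma$.
\item If $\Gamma$ has an element of infinite order, or finite subgroups of unbounded order, then $\Gamma$ has fixed price one. This is the case whenever $\Gamma$ has infinite exponent.
\end{enumerate}
\end{cor}

\begin{proof}
If $H$ is infinite, then Theorem \ref{main} gives $\|g\|_H=0$ for all $g\in\Gamma$, and (1) follows from \eqref{join}. This proves (2) if $\Gamma$ contains a copy of $\Z$.

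Suppose now that $\Gamma$ has finite subgroups of unbounded order. We may assume that $\Gamma$ is not locally finite, so that some finite set $S$ generates an infinite subgroup. Let $\eps>0$, let $M$ be as in Theorem \ref{main}, and choose a finite subgroup $Q$ with $|Q|\geq M$. The group $H:=\langle Q,S\rangle$ is infinite and satisfies the same law as $\Gamma$. Using (1), and then Theorem \ref{main} and \eqref{join} for the pair $Q\leq H$, we get
$$\cost(\Gamma,X)\leq\cost(H,X)\leq1-\frac1{|Q|}+|S|\,\eps$$
for every action. The set $S$ does not depend on $\eps$, so the cost is one.
\end{proof}

For example, every relatively free group of countable rank and infinite exponent has fixed price one, unless it is a non-abelian free group.

The closest earlier result is due to Donoso-Echenique and Silva \cite[Proposition 2.5]{ds}. They consider infinite groups of finite exponent in which all non-trivial elements have finite centralizers, and prove that the infimal cost of such a group is at most that of any infinite subgroup. They connect cosets by sparse random edges along infinitely many disjoint paths, and we use the same device. Corollary \ref{mono}(1) holds for any law and for each single action, with no assumption on centralizers. For Section \ref{sec:burnside}, the important point is that Theorem \ref{main} also applies to large \emph{finite} subgroups.

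Three further ingredients have been used before. The finiteness property in the proof of Lemma \ref{paths} is Bowditch's fineness \cite{bowditch}. The idea of playing a law against tree-like behaviour in an ultraproduct appears in the work of Dru\c{t}u and Sapir \cite{drutusapir}. Lemma \ref{sprinkle} is a simple case of the random colouring argument of Ab\'ert and Weiss \cite{aw}.

\section{Groups of finite exponent}\label{sec:burnside}

The free Burnside group $B(m,n)$ is the quotient of the free group of rank $m$ by the subgroup generated by all $n$-th powers. For $m\geq2$, it is infinite if $n$ has an odd divisor which is at least $665$, see \cite{adian}. It is also infinite for all large $n$, by the work of Ivanov \cite{ivanov} and Lysenok \cite{lysenok}; the latter covers all $n\geq8000$. For many small exponents, such as $n=8$, it is not known whether $B(2,n)$ is finite. The next theorem needs no assumption on the size of $n$.

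\begin{thm}\label{even}
Let $n$ be even, and let $\Gamma$ be a countable group of exponent dividing $n$ which maps onto $B(2,n)$. Then $\Gamma$ is finite or has fixed price one. In particular, $B(m,n)$ has fixed price for every $m$ and every even $n$, and the price is one whenever the group is infinite.
\end{thm}

We use two classical results on periodic groups.
\begin{itemize}
\item (Shunkov \cite{shunkov}) A periodic group which contains an involution with finite centralizer is locally finite.
\item (Strunkov \cite{strunkov}) An infinite group in which any two elements generate a finite subgroup has an infinite abelian subgroup.
\end{itemize}
Together with Corollary \ref{mono}, they locate the only possible obstruction to fixed price one in a group with a law. A \emph{section} of a group is a quotient of a subgroup.

\begin{lem}\label{reduction}
Let $\Gamma$ be a countably infinite group which satisfies a law and does not have fixed price one. Then $\Gamma$ has an infinite two-generated section $\Delta$ such that
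\begin{enumerate}
\item the exponent of $\Delta$ is finite and odd,
\item every non-trivial element of $\Delta$ has finite centralizer, and
\item $\Delta$ does not have fixed price one.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary \ref{mono}(2), the group $\Gamma$ has finite exponent and its finite subgroups have bounded order. Among the finite subgroups with infinite normalizer, which include the trivial one, choose $Q$ of maximal order. Let $N$ be its normalizer, and put $\Lambda:=N/Q$. This group is infinite. If some $d\in\Lambda\setminus\{1\}$ had infinite centralizer, then the preimage of $\langle d\rangle$ in $N$ would be a finite subgroup which is larger than $Q$ and has infinite normalizer. So $\Lambda$ satisfies (2).

The finite subgroups of $\Lambda$ have bounded order, so $\Lambda$ is not locally finite. By Shunkov's theorem it has no involution, and hence it satisfies (1). By (2), it has no infinite abelian subgroup. Strunkov's theorem therefore provides an infinite two-generated subgroup $\Delta\leq\Lambda$, which inherits (1) and (2).

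If $\Delta$ had fixed price one, then so would $\Lambda$ by Corollary \ref{mono}(1), then $N$ by \eqref{induction}, and then $\Gamma$ by Corollary \ref{mono}(1) again. This proves (3).
\end{proof}

The next lemma is a well-known form of Sylow's theorem. We include the usual argument with dihedral groups.

\begin{lem}\label{sylow}
Let $\Gamma$ be a periodic group whose finite $2$-subgroups have bounded order. Then the elements of $2$-power order fall into finitely many conjugacy classes.
\end{lem}

\begin{proof}
Every finite $2$-subgroup lies in a maximal one, so it suffices to show that the maximal ones are conjugate. Otherwise, choose a non-conjugate pair $P_1,P_2$ of them for which $D:=P_1\cap P_2$ has the largest possible order. Then $D$ is a proper subgroup of both. Proper subgroups of finite $2$-groups are properly contained in their normalizers, so there are $a_j\in P_j\setminus D$, for $j=1,2$, which normalize $D$ and satisfy $a_j^2\in D$.

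Let $E:=\langle D,a_1,a_2\rangle$. The group $E/D$ is periodic and generated by two involutions, so $E$ is finite. By Sylow's theorem in $E$, there is $h\in E$ such that $\langle D,a_1\rangle$ and $h\langle D,a_2\rangle h^{-1}$ lie in a common finite $2$-subgroup. Enlarge it to a maximal finite $2$-subgroup $R$ of $\Gamma$. Both $R\cap P_1$ and $R\cap hP_2h^{-1}$ have more elements than $D$. By the choice of $P_1$ and $P_2$, the group $R$ is conjugate to each of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Suppose that $\Gamma$ is infinite and does not have fixed price one. By Lemma \ref{reduction}, there is an infinite group $\Delta=\langle x,y\rangle$ whose exponent is odd and divides $n$. Since $n$ is even, this exponent divides $n/2$. We use $\Delta$ to show that $\Gamma$ has arbitrarily large finite subgroups.

Let $V$ be the free left $\F_2[\Delta]$-module with basis $v_1,v_2$, and let $W:=V\rtimes\Delta$. The $(n/2)$-th power of any element of $W$ lies in $V$, so the exponent of $W$ divides $n$. As in the Magnus embedding, consider the subgroup
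$$W_0:=\langle(v_1,x),(v_2,y)\rangle\leq W.$$
It is a quotient of $B(2,n)$, and hence of $\Gamma$. Let $t$ be the order of $x$. Then
$$v:=(v_1,x)^t=(1+x+\dots+x^{t-1})v_1\in V\cap W_0.$$
Since $W_0$ maps onto $\Delta$, conjugation shows that $dv\in W_0$ for all $d\in\Delta$. Choose $d_1,d_2,\dots$ in pairwise different left cosets of $\langle x\rangle$. For $j\geq1$, the element
$$u_j:=d_1v+\dots+d_jv\in W_0$$
is an involution. It has exactly $jt$ non-zero coordinates in the $\F_2$-basis $\Delta v_1\cup\Delta v_2$ of $V$. Conjugation by an element of $W$ permutes this basis, so the $u_j$ are pairwise non-conjugate.

Lift $u_j$ to an element of $\Gamma$, and raise the lift to the odd part of its order. The result has $2$-power order and still maps to $u_j$. Thus $\Gamma$ has infinitely many conjugacy classes of elements of $2$-power order. By Lemma \ref{sylow}, it has finite subgroups of unbounded order. By Corollary \ref{mono}(2), it has fixed price one after all. This contradiction proves the first assertion. The second follows, since $B(m,n)$ maps onto $B(2,n)$ for $m\geq2$, is finite for $m\leq1$, and finite groups have fixed price.
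\end{proof}

The theorems of Shunkov and Strunkov served only to produce an infinite two-generated group of exponent dividing $n/2$. For even $n\geq16000$, one can take $B(2,n/2)$ instead, by \cite{lysenok}. For large exponents divisible by a high power of two, the finite and locally finite subgroups of $B(m,n)$ are known in detail \cite{ivanov,io}. The argument above does not depend on that description.

Gaboriau asked in \cite{gaboriau} whether all countable groups have fixed price. The answer is negative in general \cite{openai}, so the cost of one action need not determine the cost of the others. For free Burnside groups, Feldkamp and Kionke \cite{fk} proved that the first $\ell^2$-Betti number vanishes when the exponent is a large prime. Donoso-Echenique and Silva \cite[Theorem 1.2]{ds} then showed that the infimum of the costs is one for $m\geq2$ and odd $n\geq665$. They left the question of fixed price open, and explained why Slutsky's criterion \cite{slutsky} seems hard to apply to these groups. We know of no earlier treatment of infinite free Burnside groups of even exponent in the literature on cost.

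Lemma \ref{reduction} decides some other laws as well. Recall that a group is \emph{$n$-Engel} if it satisfies the law $[\dots[[x,y],y],\dots,y]$, with $n$ occurrences of $y$.

\begin{cor}\label{further}
Let $\Gamma$ be a countably infinite group.
\begin{enumerate}
\item If $\Gamma$ is $n$-Engel for some $n$, then $\Gamma$ has fixed price one.
\item If the exponent of $\Gamma$ is a power of two, then $\Gamma$ has fixed price one.
\item If $\Gamma$ has exponent $n$, then every action of $\Gamma$ has cost at most $2-2/n$.
\end{enumerate}
In particular, every action of a countable group with a law has cost less than two.
\end{cor}

\begin{proof}
In each case $\Gamma$ satisfies a law, and there is nothing to prove if it has fixed price one. So let $\Delta$ be a section as in Lemma \ref{reduction}.

In case (1), choose $d\in\Delta\setminus\{1\}$. The non-empty fibres of the map $g\mapsto[g,d]$ on $\Delta$ are cosets of the centralizer of $d$, so they are finite. The $n$-th iterate of this map is constant. Hence $\Delta$ is finite, a contradiction. In case (2), the exponent of $\Delta$ is both odd and a power of two, which is again impossible.

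In case (3), lift the two generators of $\Delta$ to $a,b\in\Gamma$. The subgroup $\langle a,b\rangle$ is infinite, and Corollary \ref{mono}(1) gives
$$\cost(\Gamma,X)\leq\cost(\langle a,b\rangle,X)\leq\cost(\langle a\rangle,X)+\cost(\langle b\rangle,X)\leq2-\frac2n.$$
The last assertion follows from (3) and Corollary \ref{mono}(2).
\end{proof}

For a $d$-generated group of prime exponent $p$, the bound $d(1-1/p)$ on the cost of all actions was proved in \cite[Theorem 4.1]{ds}. Corollary \ref{further}(3) removes the dependence on $d$ and allows any exponent.

\begin{rem}
We do not decide whether $B(m,n)$ has fixed price when $m\geq2$ and $n$ is large and odd. All finite subgroups of these groups are cyclic \cite{adian}, so Corollary \ref{mono}(2) does not apply. By Lemma \ref{reduction}, this is essentially the only remaining type of example: every countably infinite group with a law has fixed price one if and only if this holds for all infinite two-generated groups of odd exponent whose non-trivial elements have finite centralizers.
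\end{rem}

\end{document}
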